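\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divg}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Failure of the Payne--P\'olya--Weinberger inequality\\
for the $p$-Laplacian with $p>2$\\
via transplantation and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper deals with the first two eigenvalues of the problem
\[
\left\{
\begin{array}{ll}
-\divg(|\nabla u|^{p-2}\nabla u)=\lambda\,|u|^{p-2}u & \hbox{in $\Omega$,}\\
u=0 & \hbox{on $\partial\Omega$,}
\end{array}
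\right.
\]
where $\Omega\subset\R^N$ is a bounded domain. If $p=2$, the ratio $\lambda_2/\lambda_1$ is largest for balls, as conjectured by Payne, P\'olya and Weinberger and proved by Ashbaugh and Benguria.

We prove that in the plane this is false for every $p>2$. There are convex domains with analytic boundary, and with curvature arbitrarily close to $1$, whose first eigenvalue is smaller and whose second eigenvalue is larger than those of the unit disc. If $2<p<3$, the inequality also fails in every dimension $N\ge3$.
\end{abstract}

\section{Introduction}

We study the eigenvalue problem
\[
(E)\qquad
\left\{
\begin{array}{ll}
-\Delta_p u=\lambda\,|u|^{p-2}u & \hbox{in $\Omega$,}\\
u=0 & \hbox{on $\partial\Omega$,}
\end{array}
\right.
\]
where $\Delta_pu=\divg(|\nabla u|^{p-2}\nabla u)$, $p>1$, and $\Omega$ is a bounded domain of $\R^N$, $N\ge2$. Its eigenvalues are the critical values of
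\[
R(u)=\frac{\int_\Omega|\nabla u|^p\,dx}{\int_\Omega|u|^p\,dx},\qquad u\in W^{1,p}_0(\Omega)\setminus\{0\}.
\]
The cohomological index produces a sequence of them, $\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$. Minimax sequences may miss part of the spectrum (see \cite{Bo}), but $\lambda_1$ and $\lambda_2$ are always its two lowest points.

These numbers govern the asymptotically $p$-linear problem
\[
(P)\qquad -\Delta_pu=f(u)\ \hbox{ in $\Omega$,}\qquad u=0\ \hbox{ on $\partial\Omega$,}
\]
where $f$ is odd and $f(t)/(|t|^{p-2}t)$ tends to $\lambda^0$ at the origin and to $\lambda^\infty$ at infinity. In the non--resonant case, each $\lambda_j$ lying between $\lambda^0$ and $\lambda^\infty$ yields a pair of solutions. Candela, Palmieri and Perera \cite{CPP} obtained a result of this kind, for $p>N$, for operators whose coefficient depends on $u$. To apply such a theorem one has to locate the $\lambda_j$. Any test function bounds $\lambda_1$ from above, so the first question is how large $\lambda_2$ can be once $\lambda_1$ is known.

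For $p=2$ the answer was conjectured by Payne, P\'olya and Weinberger \cite{PPW} and proved by Ashbaugh and Benguria \cite{AB}: if $B$ is the unit ball, then
\begin{equation}\label{ppw}
\frac{\lambda_2(\Omega)}{\lambda_1(\Omega)}\ \le\ \frac{\lambda_2(B)}{\lambda_1(B)}.
\end{equation}
The limit version for $p=\infty$ holds as well. Indeed, $\lambda_1^{-1/p}$ tends to the inradius and $\lambda_2^{-1/p}$ tends to the largest common radius of two disjoint balls in $\Omega$ (see \cite{JL}), so the limit of $(\lambda_2/\lambda_1)^{1/p}$ is at most $2$, with equality for $B$.

For finite $p\ne2$, Fleckinger, Harrell and de Th\'elin \cite{FHT} gave upper bounds for the ratio which are not sharp, and the difference $\lambda_2-\lambda_1$ on convex domains is studied in \cite{CH}. As far as we know, it has remained open whether \eqref{ppw} holds. One obstacle is that $\lambda_2(B)$ is not explicit. It is known that second eigenfunctions of $B$ are not radial \cite{ADS} and that their nodal sets reach the boundary \cite{BK}; see also \cite{ABP}.

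In this paper we prove that {\sl in the plane \eqref{ppw} is false for every $p>2$}, even among convex domains which are $C^2$--close to the disc (Theorem \ref{main}). This is the whole planar range $p>N$ of \cite{CPP}, and Corollary \ref{cor} gives a consequence for $(P)$. We also prove that \eqref{ppw} is false in every dimension $N\ge3$ if $2<p<3$ (Theorem \ref{high}). The case $1<p<2$, and the case $N\ge3$, $p\ge3$, are not settled here.

The planar domains are explicit perturbations of the disc with $m$ waves of height about $m^{-2}$. Following Hersch's idea of harmonic transplantation \cite{He}, we use a $p$-harmonic function and its stream function as coordinates; we compute them by the hodograph method of \cite{Ar,IM}. In these coordinates $\lambda_1$ decreases by Jensen's inequality. For $\lambda_2$ there are two effects: the change of the $L^p$--norm costs $O(m^{-p-3})$, while the change of the energy gains a positive multiple of $m^{-5}$. We prove the gain by a complementary energy bound with an oscillating field, as in homogenization theory. The delicate region is near the boundary points where the gradient vanishes and the equation degenerates (see Proposition \ref{est}). There we use the fact that the optimal H\"older exponent of the gradient of planar $p$-harmonic functions exceeds $2/p$.

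\section{Abstract tools}

We write $p'=p/(p-1)$, $u^\pm=\max\{\pm u,0\}$, and $|\cdot|_q$ for the norm of $L^q$. If $i$ is the cohomological index of \cite{FR}, then $\lambda_j(\Omega)$ is the infimum of $\max_MR$ over the compact symmetric sets $M\subset W^{1,p}_0(\Omega)\setminus\{0\}$ with $i(M)\ge j$.

\begin{proposition}[see \cite{AT,CFG,PAO}]\label{loop}
We have $\lambda_1(\Omega)=\min R$, and the first eigenfunctions of a ball are radial. The number $\lambda_2(\Omega)$ is the smallest eigenvalue above $\lambda_1(\Omega)$, and its eigenfunctions change sign. The maximum of $R$ along any odd continuous map $S^1\to W^{1,p}_0(\Omega)\setminus\{0\}$ is at least $\lambda_2(\Omega)$.
\end{proposition}

For a bounded function $V\ge0$ put $R_V(u)=R(u)+\int_\Omega V|u|^p\,dx/|u|_p^p$. The next lemma is one step of the inverse iteration (compare \cite{HL}).

\begin{lemma}\label{iter}
Let $v\in W^{1,p}_0(\Omega)$ with $|v|_p=1$, and let $w\in W^{1,p}_0(\Omega)$ solve
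\[
-\Delta_pw+V|w|^{p-2}w=|v|^{p-2}v.
\]
Then $R_V(w)\le R_V(v)$. If $V=0$ and equality holds, then $w$ is an eigenfunction with eigenvalue $R(w)$.
\end{lemma}

\begin{proof}
Put $A=\int_\Omega(|\nabla w|^p+V|w|^p)\,dx$. Testing with $w$ and with $v$, we get $A\le|w|_p$ and $1\le A^{p-1}R_V(v)$ from H\"older's inequality. Hence $R_V(w)\le A^{1-p}\le R_V(v)$. Equality forces $A=|w|_p$, and then $w$ is a positive multiple of $v$.
\end{proof}

We use the following regularity results. In the first two, $u$ is a bounded weak solution of
\[
-\divg\big((M\nabla u\cdot\nabla u)^{(p-2)/2}M\nabla u\big)=f
\]
which vanishes on a smooth portion of the boundary, and $M(x)$ is a symmetric, uniformly elliptic, Lipschitz matrix. The estimates are local and hold up to that portion.
\begin{description}
\item[$(R_1)$] If $f$ is bounded, then $u$ satisfies a $C^{1,\alpha_0}$ estimate, where $\alpha_0\in(0,1)$ depends only on $p$, $N$ and the ellipticity of $M$ (see \cite{Li}). We fix one $\alpha_0$ for all the matrices used below.
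\item[$(R_2)$] If moreover $M$ is smooth, $|\nabla u|$ is bounded away from zero and $f\in C^{j,\alpha}$, with $j\in\{0,1\}$ and $0<\alpha\le\alpha_0$, then $u$ satisfies a $C^{j+2,\alpha}$ estimate, by Schauder theory (see \cite{GT}).
\item[$(R_3)$] The critical points of a nonconstant $p$-harmonic function in a planar domain are isolated (see \cite{Ma}). If $p>2$, its gradient is locally H\"older continuous with exponent
\[
\alpha_p=\frac{p+\sqrt{p^2+12(p-1)}}{6(p-1)}\qquad\hbox{(see \cite{IM}).}
\]
\end{description}

\begin{remark}\label{expo}
If $p>2$, then $p\,\alpha_p>2$. Indeed, with $d=12(p-1)$ this reads $p\sqrt{p^2+d}>d-p^2$, and $p^2(p^2+d)-(d-p^2)^2=3d(p-2)^2>0$.
\end{remark}

All we need to know about second eigenfunctions of the ball is the following.

\begin{lemma}\label{normal}
Let $u$ be an eigenfunction of $B\subset\R^N$ and let $g$ be its inner normal derivative. Then $\int_{\partial B}|g|^p=p'\int_B|\nabla u|^p\,dx$. If the eigenvalue is $\lambda_2(B)$, there is a point of $\partial B$ where neither $g$ nor its tangential gradient vanishes.
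\end{lemma}

\begin{proof}
The first claim is the Pohozaev identity, which holds for $C^1$ solutions by \cite{DMS}. In particular $g\not\equiv0$. By \cite[Theorem 1.1]{BK}, the zeros in $B$ of a second eigenfunction accumulate at $\partial B$, so $g$ is not a nonzero constant either. The claim follows because $g$ is continuous on the connected set $\partial B$ and, by $(R_2)$, of class $C^1$ on $\{g\ne0\}$.
\end{proof}

\section{The boundary estimates}\label{secest}

In this section $N=2$ and $p>2$. By Remark \ref{expo} we can fix $\alpha$ such that
\[
0<\alpha<\min\{1/2,\ p-2,\ p\,\alpha_p-2,\ \alpha_0\}.
\]
We denote by
\begin{itemize}
\item $(r,\theta)$ the polar coordinates, and $y=1-r$; near $\partial B$ we regard functions as functions of $(\theta,y)$;
\item $\xi_r,\xi_\tau$ the radial and angular components of a vector $\xi$, and $w_\tau=w_\theta/r$;
\item $Q(\theta_0,\rho)=[\theta_0-\rho,\theta_0+\rho]\times[0,\rho]$ a box based on the boundary.
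\end{itemize}
For $K>0$ we consider the condition
\begin{description}
\item[$(f_K)$] $|f|\le K$ in $B$ and, for all $\theta_0$ and all $0<\rho\le1/2$, the function $s\mapsto f(\theta_0+\rho s_1,\rho s_2)$ has norm at most $K\rho^{p-1}$ in $C^{1,\alpha}(Q(0,1))$.
\end{description}
Given such an $f$, let $w\in W^{1,p}_0(B)$ solve $-\Delta_pw=f$, and put
\begin{equation}\label{gT}
g(\theta)=w_y(\theta,0),\qquad T=|\nabla w|^{p-2}w_\tau^2.
\end{equation}
By Morrey's inequality and $(R_1)$, the norm of $w$ in $C^{1,\alpha}(\overline B)$ is bounded in terms of $p$ and $K$.

\begin{proposition}\label{est}
If $(f_K)$ holds, there is a function $W(\theta)\ge0$ with $\int_0^{2\pi}W\,d\theta\le C(p,K)$ such that, for $0<y\le1/4$ and $|h|\le1/4$,
\begin{align}
&T(\theta,y)\le W(\theta)\,y^2\big(|g(\theta)|^{1/2}+y\big),\label{e1}\\
&|T(\theta+h,y)+T(\theta-h,y)-2T(\theta,y)|\le W(\theta)\,(y+|h|)^{3+\alpha},\label{e2}\\
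&\big(|w|^{p-1}|w_\theta|\big)(\theta,y)\le W(\theta)\,y^p.\label{e3}
\end{align}
\end{proposition}

\begin{proof}
For an arc $I=[\theta_I-\rho_I,\theta_I+\rho_I]$ of radius $\rho_I\le1/6$, define
\[
e_I^p=\rho_I^{7/2}+\max_{Q(\theta_I,3\rho_I)}|\nabla w|^p,\qquad \omega(I)=e_I^p\,\rho_I^{-2-\alpha},
\]
\[
z_I(s)=\frac{w(\theta_I+\rho_Is_1,\rho_Is_2)}{\rho_I\,e_I},\qquad s\in Q(0,3).
\]
The function $z_I$ vanishes for $s_2=0$. In the metric $(1-\rho_Is_2)^2ds_1^2+ds_2^2$, its gradient has length $|\nabla w|/e_I\le1$ and its $p$-Laplacian is $-\rho_Ie_I^{1-p}f$. By $(f_K)$, in the variable $s$,
\begin{equation}\label{rhs}
\|\rho_Ie_I^{1-p}f\|_{C^{1,\alpha}(Q(0,3))}\le C\rho_I^{(2p^2-7p+7)/(2p)},
\end{equation}
and the exponent is positive. We proceed in three steps.
\smallskip

\noindent{\sl Step 1.} We claim that there are $\rho_0,\tau_0\in(0,1/6]$, depending only on $p$ and $K$, with the following property. Each arc $I$ with $\rho_I\le\rho_0$ has a finite, possibly empty, family of arcs $J$, called its children, such that
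\begin{itemize}
\item[{\sl (a)}] $\theta_J\in I$, $\ \tau_0\rho_I\le\rho_J\le\rho_I/4$, and $\sum_J\omega(J)\le\omega(I)/2$;
\item[{\sl (b)}] if $\theta\in I$ lies in no child, then $|\nabla w|\ge\tau_0e_I$ on $Q(\theta,\tau_0\rho_I)$.
\end{itemize}
Suppose not. Then there are data $f_n$ satisfying $(f_K)$ and arcs $I_n$, with centers $\theta_n$ and radii $\rho_n\le1/n$, which have no such family for $\tau_0=1/n$. By $(R_1)$ and \eqref{rhs}, a subsequence of $z_{I_n}$ converges in $C^1(Q(0,2))$ to a $p$-harmonic function $z$ which vanishes for $s_2=0$. Its odd extension is $p$-harmonic in $(-2,2)^2$.

Fix $a\in[-1,1]$ and $0<\tau\le1/4$. The arc $J_n$ with center $\theta_n+\rho_na$ and radius $\tau\rho_n$ satisfies
\begin{equation}\label{child}
\limsup_{n\to\infty}\frac{\omega(J_n)}{\omega(I_n)}\le\tau^{-2-\alpha}\Big(\tau^{7/2}+\max_{Q(a,3\tau)}|\nabla z|^p\Big).
\end{equation}
If $z\equiv0$, we cover $I_n$ by at most $2/\tau$ such arcs. The sum of the right--hand sides of \eqref{child} is at most $2\tau^{1/2-\alpha}$.

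If $z\not\equiv0$, then by $(R_3)$ it has finitely many critical points $(a,0)$ with $|a|\le1$, and we take one arc for each of them. Now the sum is at most $C_z\tau^{-2-\alpha}(\tau^{7/2}+\tau^{p\alpha_p})$.

In both cases the sum is less than $1/4$ for a small fixed $\tau$. In the second case $\nabla z\ne0$ on the closure of the uncovered part of $[-1,1]\times\{0\}$, so $|\nabla z|$ is bounded away from zero on a neighborhood of that set. Thus {\sl (a)} and {\sl (b)} hold with $\tau_0=1/n$ for large $n$, a contradiction.
\smallskip

\noindent{\sl Step 2.} Cover the circle by a fixed finite family of arcs of radius $\rho_0$, and take their children, the children of these, and so on. Summing over all the arcs obtained, put
\[
W_0=\sum_Ie_I^p\,\rho_I^{-3-\alpha}\,{\bf 1}_I.
\]
By {\sl (a)}, $\int W_0\,d\theta=2\sum_I\omega(I)\le C$. Moreover, $W_0\ge\rho_0^{1/2-\alpha}$.
\smallskip

\noindent{\sl Step 3.} We prove the estimates with $W=CW_0$. Fix $\theta$. Choose an initial arc containing $\theta$, then a child of it containing $\theta$, and continue as long as possible. Let $I$ be the last arc of this chain and put $\rho=\rho_I$; if the chain is infinite, put $\rho=0$.

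If $0<d\le\rho_0$ and $d\ge\tau_0\rho/2$, the chain contains an arc $J$ with $d\le\rho_J\le2d/\tau_0$. Since $Q(\theta,d)\subset Q(\theta_J,3\rho_J)$, we get
\begin{equation}\label{crude}
\max_{Q(\theta,d)}|\nabla w|^p\le CW_0(\theta)\,d^{3+\alpha}.
\end{equation}
This also holds for $\rho_0\le d\le1/2$, because $\nabla w$ is bounded. Taking $d=y$ and using $w(\theta,0)=0$, we obtain \eqref{e1} and \eqref{e3} for $y\ge\tau_0\rho/2$. Taking $d=y+|h|$, we obtain \eqref{e2} for $y+|h|\ge\tau_0\rho/2$.

In the remaining cases $\rho>0$ and all the points involved lie in $Q(\theta,\tau_0\rho/2)$. By {\sl (b)}, \eqref{rhs} and $(R_2)$, the function $z_I$ is bounded in $C^{3,\alpha}$ on the corresponding rescaled box. As $\partial_1z_I=0$ for $s_2=0$, the quotient $\partial_1z_I/s_2$ is bounded in $C^{1,\alpha}$. Hence $T=e_I^p\,(y/\rho)^2\,\widetilde T(s)$ with $\widetilde T$ bounded in $C^{1,\alpha}$. The left--hand sides of \eqref{e1}, \eqref{e2} and \eqref{e3} are therefore at most
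\[
Ce_I^p\rho^{-2}y^2,\qquad Ce_I^p\rho^{-3-\alpha}y^2|h|^{1+\alpha},\qquad Ce_I^p\rho^{-1}y^p,
\]
respectively. Now $e_I^p\le W_0(\theta)\rho^{3+\alpha}$. Moreover, {\sl (b)} gives $|g(\theta)|\ge\tau_0e_I\ge\tau_0\rho^2$, so $\rho\le C|g(\theta)|^{1/2}$. The three estimates follow.
\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $N=2$ and $p>2$. For every $\eps>0$ there is a bounded convex domain $\Omega\subset\R^2$, whose boundary is real analytic and has curvature between $1-\eps$ and $1+\eps$, such that
\[
\lambda_1(\Omega)<\lambda_1(B)\qquad\hbox{and}\qquad\lambda_2(\Omega)>\lambda_2(B).
\]
In particular, \eqref{ppw} fails.
\end{theorem}

So, by passing from the disc to a domain with a lower first eigenvalue, one can lose solutions of $(P)$.

\begin{corollary}\label{cor}
Let $\Omega$ be as in Theorem \ref{main}, and let $0<\lambda^\infty<\lambda_1(\Omega)$ and $\lambda_2(B)<\lambda^0<\lambda_2(\Omega)$. Let $f$ be continuous and odd, with $f(t)/t^{p-1}$ strictly decreasing on $(0,+\infty)$ from $\lambda^0$ to $\lambda^\infty$. Then $(P)$ has exactly one pair of nontrivial solutions in $\Omega$, and at least two pairs in $B$.
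\end{corollary}

For the rest of this section $N=2$ and $p>2$. Given $\eta>0$ and a large integer $m$, define $\kappa$, $k>0$ and $b$ by
\begin{equation}\label{par}
\kappa=\frac{p-2}{p-1},\qquad (p-1)\,k\,(k+\kappa)=m^2,\qquad b=\frac{\kappa\,\eta}{k+\kappa}.
\end{equation}
Thus $m^2/k^2\to p-1$ as $m\to\infty$. We often omit the dependence on $m$. The proof of Theorem \ref{main} rests on two lemmas.

\begin{lemma}\label{dom}
There are $\eta_0,m_0,C>0$, depending only on $p$, such that the following holds for $0<\eta\le\eta_0$ and $m\ge m_0$. There are a $C^1$ diffeomorphism $F$ of $\overline B$ onto the closure of a convex domain $\Omega_m$, and a function $\beta$ on $\overline B$, such that
\begin{itemize}
\item[{\sl (a)}] $\partial\Omega_m$ is real analytic, and its curvature lies between $1-C\eta$ and $1+C\eta$;
\item[{\sl (b)}] if $U\in W^{1,p}_0(\Omega_m)$ and $u=U\circ F$, then
\begin{align*}
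&\int_{\Omega_m}|\nabla U|^p\,dx=E_m(u):=\int_B\big(u_r^2+(1+\beta)^{-2}u_\tau^2\big)^{p/2}dx,\\
&\int_{\Omega_m}|U|^p\,dx=\int_Bq_m|u|^p\,dx,\qquad q_m:=(1+\beta)^{p/(p-2)};
\end{align*}
\item[{\sl (c)}] on each circle $r=\mathrm{const}$, $\beta$ has period $2\pi/m$ and mean value zero;
\item[{\sl (d)}] $|\beta-b\,r^k\cos m\theta|\le C\eta\,b\,r^k$ and $|\nabla\beta|\le Cr^{k-1}$ in $B$, and $|D^2\beta|\le Cm\,r^k$ for $r\ge1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We identify $\R^2$ with $\mathbb C$. Let $\zeta=te^{i\vartheta}$ range over the disc $t\le1+1/k$, where $t^k\le e$. Define
\[
X(\zeta)=te^{i\vartheta}\Big(1-\frac{\eta\,t^k}{k+1}\big(\cos m\vartheta+i\,\tfrac km\sin m\vartheta\big)\Big),
\]
and $Y(\zeta)=re^{i\theta}$, where
\begin{equation}\label{rt}
r^\kappa=t^\kappa\,(1-b\,t^k\cos m\vartheta),\qquad\theta=\vartheta-\frac\eta m\,t^k\sin m\vartheta.
\end{equation}
Both maps are $C^1$, and real analytic off the origin. Since $k$ is comparable to $m$, direct differentiation gives
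\[
|X-\zeta|+|Y-\zeta|\le C\eta/m,\qquad|DX-\mathrm{Id}|+|DY-\mathrm{Id}|\le C\eta,
\]
and $|D^2Y|\le Cm$ for $t\ge1/4$. For small $\eta$, therefore, $X$ and $Y$ are diffeomorphisms onto their images. The image of $Y$ contains $\overline B$, because $Y(0)=0$ and $|Y|>1$ for $t=1+1/k$. We put $F=X\circ Y^{-1}$ on $\overline B$ and $\Omega_m=F(B)$.

By \eqref{par}, $(k+m^2)(k+\kappa)=m^2(k+1)$. Using this, we find
\begin{align*}
&e^{-i\vartheta}X_t=1-\eta\,t^k\cos m\vartheta-i\,\frac{\eta k}{m}\,t^k\sin m\vartheta,\\
&e^{-i\vartheta}X_\vartheta=\frac{\eta m}{k+\kappa}\,t^{k+1}\sin m\vartheta+i\,t\,(1-\eta\,t^k\cos m\vartheta).
\end{align*}
Comparison with the differentials of \eqref{rt} shows that
\begin{equation}\label{dX}
dX=e^{i\vartheta}\big(a^{1-\kappa}\,dr+i\,a\,r\,d\theta\big),\qquad a=t/r.
\end{equation}
So the curve $r=1$ has tangent direction $ie^{i\vartheta}$ and curvature $a^{-1}\partial\vartheta/\partial\theta=1+O(\eta)$. This gives {\sl (a)} and the convexity of $\Omega_m$.

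Define $\beta$ by
\begin{equation}\label{beta}
1+\beta=a^\kappa=(1-b\,t^k\cos m\vartheta)^{-1}.
\end{equation}
By \eqref{dX}, the Jacobian of $F$ is $a^{2-\kappa}=a^{p(1-\kappa)}=q_m$, and
\[
|\nabla U|^2\circ F=a^{-2(1-\kappa)}\big(u_r^2+a^{-2\kappa}u_\tau^2\big).
\]
This proves {\sl (b)}.

The map $Y$ commutes with the rotation by $2\pi/m$, so $\beta$ is periodic. By \eqref{rt},
\[
t^\kappa d\theta-r^\kappa d\vartheta=-\frac{\eta k}{m(k+\kappa)}\,d\big(t^{k+\kappa}\sin m\vartheta\big).
\]
Integration along $r=\mathrm{const}$ gives $\int_0^{2\pi}a^\kappa\,d\theta=2\pi$, which completes {\sl (c)}.

Finally, \eqref{rt} gives $t^k=r^k(1+O(\eta))$ and $m\vartheta=m\theta+O(\eta)$. Thus {\sl (d)} follows from \eqref{beta} and the bounds on $Y$.
\end{proof}

The integral dual to $E_m$ is
\[
E_m^*(\xi)=\int_B\big(\xi_r^2+(1+\beta)^2\xi_\tau^2\big)^{p'/2}dx.
\]
By H\"older's inequality, for every vector field $\xi$,
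\begin{equation}\label{dual}
\int_B\xi\cdot\nabla v\,dx\le E_m^*(\xi)^{1/p'}E_m(v)^{1/p}.
\end{equation}

\begin{lemma}\label{gain}
There is $\eta_1=\eta_1(p)\in(0,\eta_0]$ such that the following holds for each fixed $\eta\in(0,\eta_1]$. Along a sequence $m\to\infty$, let $f_m$ satisfy $(f_K)$ with a fixed $K$, and let $w_m\in W^{1,p}_0(B)$ solve $-\Delta_pw_m=f_m$. Assume that $w_m\to w$ in $C^1(\overline B)$ and that the inner normal derivative $g$ of $w$ is not constant. Then
\begin{equation}\label{mass}
\int_B(q_m-1)|w_m|^p\,dx=O(m^{-p-3}),
\end{equation}
and there are $c>0$ and continuous vector fields $\xi_m$ with $-\divg\xi_m=f_m$ such that
\begin{equation}\label{drop}
E_m^*(\xi_m)\le\int_B|\nabla w_m|^p\,dx-c\,m^{-5}\qquad\hbox{for large $m$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $g_m$ and $T_m$ correspond to $w_m$ as in \eqref{gT}. By Lemma \ref{dom}{\sl (d)}, $|\beta|\le Cm^{-1}e^{-ky}$. Hence the region $y\ge1/4$ gives exponentially small contributions to the integrals containing $\beta$, and we ignore it.
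\smallskip

\noindent{\sl Step 1: the terms linear in $\beta$.} By Lemma \ref{dom}{\sl (c)}, the integral of $\beta$ over any interval of length $2\pi/m$ in $\theta$ vanishes. So for any continuous function $\varphi$ on a circle,
\begin{equation}\label{osc}
\int_0^{2\pi}\!\beta\varphi\,d\theta=\frac m{2\pi}\int_0^{\pi/m}\!\!\int_0^{2\pi}\!\beta(\theta)\big(2\varphi(\theta)-\varphi(\theta+h)-\varphi(\theta-h)\big)d\theta\,dh.
\end{equation}
Taking $\varphi=T_m$ and using \eqref{e2}, we get
\begin{equation}\label{lin}
\Big|\int_B\beta\,T_m\,dx\Big|\le\frac Cm\int_0^\infty e^{-ky}\Big(y+\frac1m\Big)^{3+\alpha}dy=O(m^{-5-\alpha}).
\end{equation}
For $\varphi=|w_m|^p$, estimate \eqref{e3} gives $\int|\varphi_\theta|\,d\theta\le Cy^p$, so \eqref{osc} is at most $Cm^{-2}e^{-ky}y^p$ in absolute value. Since $q_m-1=\frac p{p-2}\beta+O(\beta^2)$ and $|w_m|\le Cy$, \eqref{mass} follows.
\smallskip

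\noindent{\sl Step 2: the field.} By $(R_2)$, the functions $w_m$ are bounded in $C^{3,\alpha}$ near each compact subset of $\{g\ne0\}\subset\partial B$, for large $m$. So $g$ is $C^2$ on $\{g\ne0\}$. Uniformly for $\theta$ in such a compact set and small $y$, we have
\begin{equation}\label{exp}
(w_m)_y=g+o(1)+O(y),\qquad(w_m)_\tau=y\,\big(g'+o(1)+O(y)\big).
\end{equation}
Put $\Gamma=|g|^{p-2}(g')^2$ on $\{g\ne0\}$ and $Z_\eps=\{|g|\ge\eps\}$. Since $g$ is continuous and not constant, $\int_{Z_\eps}\Gamma\,d\theta$ increases to a positive limit as $\eps\searrow0$.

Fix $\eps>0$. Let $\gamma(\theta)\in[0,1]$ be smooth, equal to $1$ on $Z_\eps$, and compactly supported in $\{g\ne0\}$. Let $\ell(y)$ be a cut--off function equal to $1$ near $y=0$. We take its support so small that, on the support of $\gamma\ell$, \eqref{exp} holds and $|\nabla w_m|$ is bounded away from zero. Put
\[
\chi=\gamma\,|g|^{p-2}g',\qquad\Theta(s)=\tfrac12(1+s-s^2)e^{-s},
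\]
\[
\psi=b\,k^{-2}\,\ell(y)\,\chi(\theta)\,\Theta(ky)\cos m\theta.
\]
Since $\Theta'(s)=\frac12(s^2-3s)e^{-s}$, we have
\begin{equation}\label{ints}
\int_0^\infty\big(\Theta^2+(\Theta')^2\big)ds=\frac38,\qquad\int_0^\infty se^{-s}\Theta'\,ds=-\frac3{16}.
\end{equation}
The field $\mu$ with components $\mu_r=\psi_\theta/r$ and $\mu_\tau=\psi_y$ is divergence free, and $|\mu|\le Cm^{-2}e^{-ky/2}$. We define
\[
\xi_m=\sigma+\mu,\qquad\sigma=|\nabla w_m|^{p-2}\nabla w_m.
\]

\noindent{\sl Step 3: expansion of $E_m^*$.} Let $G(\xi)=|\xi|^{p'}/p'$ and $H(\xi)=|\xi|^{p'-2}\xi_\tau^2$, with $H(0)=0$. As $p'<2$, the function $s\mapsto s^{p'/2}$ is concave, so
\[
\frac1{p'}E_m^*(\xi_m)\le\int_B\Big(G(\xi_m)+\big(\beta+\tfrac12\beta^2\big)H(\xi_m)\Big)dx.
\]
On the support of $\mu$, $|\sigma|$ is bounded away from zero and $\sigma_\tau=O(y)$. Therefore
\begin{align*}
&G(\xi_m)=G(\sigma)+\nabla w_m\cdot\mu+\tfrac12D^2G(\sigma)[\mu,\mu]+O(|\mu|^3),\\
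&H(\xi_m)=T_m+2(w_m)_\tau\,\mu_\tau+O(y^2|\mu|+|\mu|^2).
\end{align*}
The integral of $\nabla w_m\cdot\mu$ vanishes. The remainders and the term $\beta^2(w_m)_\tau\mu_\tau$ contribute $O(m^{-6})$. By \eqref{lin},
\begin{equation}\label{three}
\frac1{p'}\Big(E_m^*(\xi_m)-\int_B|\nabla w_m|^p\,dx\Big)\le I_1+I_2+I_3+o(m^{-5}),
\end{equation}
where
\[
I_1=\frac12\int_BD^2G(\sigma)[\mu,\mu]\,dx,\quad I_2=2\int_B\beta\,(w_m)_\tau\mu_\tau\,dx,\quad I_3=\frac12\int_B\beta^2T_m\,dx.
\]

\noindent{\sl Step 4: the sign.} Put $\nu=b^2k^{-3}$, which is comparable to $m^{-5}$. In each integral we substitute $s=ky$, and use that $\cos^2m\theta$ and $\sin^2m\theta$ converge weakly to $1/2$. Below, $C_0$ depends only on $p$.

By \eqref{exp},
\[
D^2G(\sigma)[\mu,\mu]=|g|^{2-p}\Big(\mu_\tau^2+\frac{\mu_r^2}{p-1}\Big)+\big(o(1)+O(y)\big)|\mu|^2.
\]
Up to errors $O(m^{-3}e^{-s/2})$, we have
\[
\mu_\tau=b\,k^{-1}\chi\,\Theta'(s)\cos m\theta,\qquad\mu_r=-b\,m\,k^{-2}\chi\,\Theta(s)\sin m\theta.
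\]
Since $m^2/k^2\to p-1$, \eqref{ints} gives
\[
\lim\frac{I_1}\nu=\frac3{32}\int\gamma^2\Gamma\,d\theta.
\]
By Lemma \ref{dom}{\sl (d)}, \eqref{exp} and \eqref{ints},
\[
\limsup\frac{I_2}\nu\le\Big(-\frac3{16}+C_0\eta\Big)\int\gamma\,\Gamma\,d\theta.
\]
In $I_3$ we use \eqref{exp} and $\int_0^\infty s^2e^{-2s}ds=1/4$ for $\theta\in Z_\eps$. For the other $\theta$ we have $|g_m|\le2\eps$ when $m$ is large, and we use \eqref{e1}. Thus
\[
\limsup\frac{I_3}\nu\le\Big(\frac1{16}+C_0\eta\Big)\int_{Z_\eps}\Gamma\,d\theta+C(p,K)\,\eps^{1/2}.
\]
Choose $\eta_1$ with $C_0\eta_1\le1/128$. As $\gamma^2\le\gamma$ and $\gamma=1$ on $Z_\eps$, we obtain
\[
\limsup\frac{I_1+I_2+I_3}\nu\le-\frac1{64}\int_{Z_\eps}\Gamma\,d\theta+C(p,K)\,\eps^{1/2}.
\]
This is negative for small $\eps$, and \eqref{drop} follows from \eqref{three}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\eta\le\eta_1$ so small that Lemma \ref{dom}{\sl (a)} gives the required curvature bounds. We show that $\Omega_m$ has the stated properties for all large $m$. By Lemma \ref{dom}{\sl (b)}, its eigenvalues are the critical values of
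\[
\mathcal R_m(u)=E_m(u)\Big/\int_Bq_m|u|^p\,dx,\qquad u\in W^{1,p}_0(B)\setminus\{0\}.
\]

\noindent{\sl (i) The first eigenvalue.} By Lemma \ref{dom}{\sl (c)} and Jensen's inequality, the mean of $q_m$ on each circle is larger than $1$. A first eigenfunction $\phi$ of $B$ is radial, so $E_m(\phi)=\int_B|\nabla\phi|^p\,dx$. Hence $\lambda_1(\Omega_m)\le\mathcal R_m(\phi)<\lambda_1(B)$.
\smallskip

\noindent{\sl (ii) The second eigenvalue.} Write $\Lambda=\lambda_2(B)$ and $\Lambda_m=\lambda_2(\Omega_m)$. Suppose that $\Lambda_m\le\Lambda$ along a sequence $m\to\infty$. We pass to subsequences without further notice. Since $\mathcal R_m/R\to1$ uniformly, $\Lambda_m\to\Lambda$.

Let $u_m$ be a second eigenfunction of $\Omega_m$, pulled back to $B$, with $|u_m|_p=1$. By Lemma \ref{dom}{\sl (d)}, the matrices which define $E_m$ are uniformly Lipschitz and tend to the identity. By Morrey's inequality and $(R_1)$, $(u_m)$ is bounded in $C^{1,\alpha}(\overline B)$. So it converges in $C^1(\overline B)$ to a second eigenfunction of $B$. In particular, $|u_m^\pm|_p$ are bounded away from zero.

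Testing the equation with $u_m^\pm$ shows that $\mathcal R_m=\Lambda_m$ on the symmetric closed curve
\[
\Big\{v=c_+u_m^++c_-u_m^-:\ c_\pm\in\R,\ \int_Bq_m|v|^p\,dx=1\Big\}.
\]
On this curve $c_\pm$ are bounded independently of $m$. The map $v\mapsto(-\Delta_p)^{-1}(q_m|v|^{p-2}v)$ is odd and continuous, and does not vanish there. By Proposition \ref{loop}, the curve contains a point $v_m$ such that
\begin{equation}\label{top}
R(w_m)\ge\Lambda,\qquad\hbox{where }\ -\Delta_pw_m=f_m:=q_m|v_m|^{p-2}v_m,\quad w_m\in W^{1,p}_0(B).
\end{equation}

We check that $f_m$ satisfies $(f_K)$ with $K$ independent of $m$. We have $|v_m|^{p-2}v_m=n_m(u_m)$, where $n_m$ is positively homogeneous of degree $p-1$. As $\alpha<p-2$, the functions $n_m$ are bounded in $C^{1,\alpha}_{\rm loc}(\R)$. In the variables $s$ of $(f_K)$, the function $u_m/\rho$ is bounded in $C^{1,\alpha}$. Hence so is $\widetilde n=n_m(u_m/\rho)$, and $|\widetilde n|\le Cs_2$. In the same variables $q_m$ is bounded in $C^1$, and
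\[
s_2\,|D_s^2q_m|\le C\rho\,y\,m\,r^k\le C.
\]
So $\widetilde n\,\nabla_sq_m$ is uniformly Lipschitz, and $\rho^{1-p}f_m=q_m\widetilde n$ is bounded in $C^{1,\alpha}$, as required.

We may assume that $v_m\to v$ in $W^{1,p}_0(B)$ and $w_m\to w$ in $C^1(\overline B)$. Then $|v|_p=1$, $-\Delta_pw=|v|^{p-2}v$, and $R(v)=\Lambda\le R(w)$. By Lemma \ref{iter}, $w$ is a second eigenfunction of $B$. By Lemma \ref{normal} its normal derivative is not constant, so Lemma \ref{gain} applies.

Put $A_m=\int_B|\nabla w_m|^p\,dx=\int_Bf_mw_m\,dx$, which has a positive limit. H\"older's inequality with weight $q_m$ gives $A_m^p\le\int_Bq_m|w_m|^p\,dx$. By \eqref{mass} and \eqref{top},
\[
A_m^{p-1}\le\frac1\Lambda+Cm^{-p-3}.
\]
On the other hand, $\int_B\xi_m\cdot\nabla v_m\,dx=\int_Bf_mv_m\,dx=1$ and $E_m(v_m)=\Lambda_m$. So \eqref{dual} and \eqref{drop} give, for some $c'>0$,
\[
\frac1{\Lambda_m}\le E_m^*(\xi_m)^{p-1}\le A_m^{p-1}-c'm^{-5}\le\frac1\Lambda+Cm^{-p-3}-c'm^{-5}.
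\]
Since $p>2$, this implies $\Lambda_m>\Lambda$ for large $m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both domains $\lambda^\infty<\lambda_1$. So the even functional associated with $(P)$ is coercive, bounded from below, and satisfies the Palais--Smale condition. If $\lambda_j<\lambda^0$, it is negative on a small multiple of a compact symmetric set of index at least $j$, and hence has $j$ pairs of nontrivial critical points (see \cite[Proposition 3.36]{PAO}). This gives two pairs in $B$ and one in $\Omega$.

A sign--changing solution in $\Omega$ would satisfy $R(u^\pm)<\lambda^0<\lambda_2(\Omega)$, against Proposition \ref{loop}. A nontrivial nonnegative solution is positive, and it is unique by \cite{DS}.
\end{proof}

\section{Higher dimensions}

\begin{theorem}\label{high}
Let $N\ge3$ and $2<p<3$. Then \eqref{ppw} fails for a domain obtained by removing finitely many disjoint closed balls from $B$.
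\end{theorem}

Here we first add a potential to the ball, and then imitate the potential by holes. Let $\phi>0$ be a first eigenfunction of $B$, and let $\mathcal K$ be the set of second eigenfunctions, all normalized by $\int_B|\nabla u|^p\,dx=1/p'$. By the standard $L^\infty$ bound and $(R_1)$, $\mathcal K$ is compact in $C^1(\overline B)$.

\begin{lemma}\label{pot}
If $2<p<3$, there is a radial step function $V\ge0$ such that
\[
\min_{u\in\mathcal K}\int_BV|u|^p\,dx>\int_BV\phi^p\,dx.
\]
\end{lemma}

\begin{proof}
Let $u\in\mathcal K\cup\{\phi\}$ have eigenvalue $\lambda$, and let $\nabla_\tau u$ be the part of $\nabla u$ orthogonal to the radius. Integrating at radius $r=1-y$ with respect to the measure of the unit sphere, put
\begin{align*}
&H=\int|u|^p,&&E=\int|\nabla u|^p,\\
&D=-\int|\nabla u|^{p-2}u_r\,u,&&T=\int|\nabla u|^{p-2}|\nabla_\tau u|^2.
\end{align*}
Let $A=E-p'T$, and let $\overline T$ be the mean of $T$ over the radii in $[r,1]$. We take $y\le1/2$; all the error terms below are uniform in $u$.

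We have $H=O(y^p)$, and $E(1)=1$ by Lemma \ref{normal}. Testing the equation with $u$, and using the Pohozaev identity \cite{DMS}, on the shell $\{r<|x|<1\}$ we get
\begin{align*}
&r^{N-1}D=\int_r^1s^{N-1}(E-\lambda H)\,ds,\\
&r^N\big((p-1)A+\lambda H\big)=p-1-\int_r^1s^{N-1}\big((p-N)E+N\lambda H\big)ds.
\end{align*}
If $T$ and $\lambda$ are replaced by zero, the solution of this system is
\[
A_0=r^{-(N-1)p'},\qquad D_0=r^{1-N}\int_r^1s^{N-1}A_0\,ds=y\,(1+O(y)).
\]
Gronwall's lemma applied to the second identity, and then the first identity, give
\[
A=A_0+O(y\overline T+y^p),\qquad D=D_0+\big(p'+O(y)\big)\,y\overline T+O(y^{p+1}).
\]
Put $H_0=D_0^pA_0^{1-p}$. For $u=\phi$ we have $T=0$ and $H=D^pA^{1-p}$, so
\begin{equation}\label{H1}
H/H_0=1+O(y^p)\qquad\hbox{if $u=\phi$.}
\end{equation}
For $u\in\mathcal K$, the inequality $(1-x)^{p'/2}\le1-p'x/2$ on $[0,1]$ gives
\[
\int\big(|\nabla u|^{p-2}|u_r|\big)^{p'}\le E-\frac{p'}2\,T=A+\frac{p'}2\,T.
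\]
Hence $H\ge|D|^p(A+p'T/2)^{1-p}$ for small $y$, by H\"older's inequality. The function $(d,a)\mapsto|d|^pa^{1-p}$ is convex, so it lies above its tangent plane at $(D_0,A_0)$. This yields
\begin{equation}\label{H2}
H/H_0\ge1+(pp'-Cy)\,\overline T-\Big(\frac p2+Cy\Big)T-Cy^p\qquad\hbox{if $u\in\mathcal K$.}
\end{equation}

By Lemma \ref{normal} and $(R_2)$, each $u\in\mathcal K$ has a neighborhood in $\mathcal K$ on which $T\ge cy^2$ for small $y$, with $c>0$. By compactness this holds uniformly on $\mathcal K$ for $y\le y_0$. Since $p<3$, we have $pp'/3>p/2$. We take $y_0$ so small that $(pp'-Cy_0)/3>p/2+Cy_0$.

For $0<\delta<y_0$, let $V_\delta=y^{-3}r^{1-N}H_0^{-1}$ if $\delta<y<y_0$, and $V_\delta=0$ elsewhere. By Fubini's theorem,
\[
\int_\delta^{y_0}y^{-3}\,\overline T\,dy\ge\frac13\int_\delta^{y_0}(y^{-3}-y_0^{-3})\,T\,dy.
\]
As $p>2$, the function $y^{p-3}$ is integrable at $0$. So \eqref{H1} and \eqref{H2} give, for all $u\in\mathcal K$,
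\[
\int_BV_\delta\,(|u|^p-\phi^p)\,dx\ge c_1\int_\delta^{y_0}y^{-3}\,T\,dy-C_1\ge c_2\log\frac{y_0}\delta-C_1,
\]
with positive constants independent of $u$ and $\delta$. We fix $\delta$ so that the right--hand side is positive, and approximate $V_\delta$ uniformly by a step function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Let $V$ be as in Lemma \ref{pot}.
\smallskip

\noindent{\sl Step 1.} For $\eps>0$, let $\Lambda(\eps)$ be the minimum of $\max\{R_{\eps V}(u_1),R_{\eps V}(u_2)\}$ over nonzero $u_1,u_2\in W^{1,p}_0(B)$ with $u_1u_2=0$. It is attained by Rellich's theorem, and $\Lambda(\eps)\le\lambda_2(B)+\eps|V|_\infty$.

On the span of an optimal pair, $R_{\eps V}\le\Lambda(\eps)$. We apply the map $v\mapsto w$ of Lemma \ref{iter}, with potential $\eps V$, to the functions of this span with $|v|_p=1$. By Proposition \ref{loop} there is one of them, $v_\eps$, whose image $w_\eps$ satisfies
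\[
\lambda_2(B)\le R(w_\eps),\qquad R_{\eps V}(w_\eps)\le R_{\eps V}(v_\eps)\le\Lambda(\eps).
\]
Any sequence $\eps\to0$ has a subsequence along which $v_\eps\to v$ weakly in $W^{1,p}_0(B)$ and strongly in $L^p(B)$. Then $w_\eps\to w$ in $W^{1,p}_0(B)$, where $-\Delta_pw=|v|^{p-2}v$ and $R(v)\le\lambda_2(B)\le R(w)$. By Lemma \ref{iter}, $w$ is a second eigenfunction. Therefore
\[
\Lambda(\eps)\ge\lambda_2(B)\Big(1+\eps\,p'\min_{u\in\mathcal K}\int_BV|u|^p\,dx+o(\eps)\Big).
\]
Since $R_{\eps V}(\phi)=\lambda_1(B)\big(1+\eps\,p'\int_BV\phi^p\,dx\big)$, we can fix $\eps>0$ such that
\begin{equation}\label{relax}
\frac{\Lambda(\eps)}{R_{\eps V}(\phi)}>\frac{\lambda_2(B)}{\lambda_1(B)}.
\end{equation}

\noindent{\sl Step 2.} We use the homogenization theorem of Cioranescu and Murat \cite{CM}, in its version for $1<p<N$ (see \cite{AnB}). Suppose that functions are required to vanish on the balls of radius $c\,n^{-N/(N-p)}$ centered at the points of $n^{-1}\Z^N$. Then the integrals $\int|\nabla u|^p$ $\Gamma$--converge in $L^p$, as $n\to\infty$, to $\int(|\nabla u|^p+C_{N,p}\,c^{N-p}|u|^p)$, where $C_{N,p}>0$.

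The result is local, and its recovery sequences modify a function only inside the period cells which contain a hole. So we can apply it in each shell where $\eps V$ is a positive constant, with the corresponding $c$, removing the balls whose cells lie in that shell. We obtain domains $\Omega_n\subset B$ such that the integrals $\int|\nabla u|^p$ on $W^{1,p}_0(\Omega_n)$ $\Gamma$--converge to $\int_B(|\nabla u|^p+\eps V|u|^p)$ on $W^{1,p}_0(B)$.

A recovery sequence for $\phi$ gives $\limsup\lambda_1(\Omega_n)\le R_{\eps V}(\phi)$. Next, consider any subsequence along which $\lambda_2(\Omega_n)$ is bounded, and normalize in $L^p$ the positive and negative parts of a second eigenfunction of $\Omega_n$. Up to a further subsequence, they converge in $L^p$ to nonzero functions with product zero. The $\Gamma$--liminf inequality gives $\liminf\lambda_2(\Omega_n)\ge\Lambda(\eps)$. By \eqref{relax}, $\Omega_n$ violates \eqref{ppw} for large $n$.
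\end{proof}

\end{document}
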